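\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Exact boundary brackets and boundary conditions as constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equal-time brackets of the fields and all their derivatives on the
boundary are computed exactly for a two-dimensional sigma model with arbitrary
metric, $B$-field, potentials and D-brane. Each bracket is a residue, obtained
by a finite recursion without solving the equations of motion. With this result
we settle the conjecture of Romero and Vergara that the brackets follow from
imposing the boundary conditions in the bulk as second class constraints. The
conjecture already fails for two free fields with different masses. However, for
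a space-filling brane in any background, the finite part of their bracket as the
length of the string goes to zero gives the coordinate--coordinate and
coordinate--momentum brackets exactly. We compute the term that it misses in the
bracket of two momenta.
\end{abstract}

\section{Introduction}

The canonical relations of a field theory hold as distributions in the interior
of space, and they do not tell us the brackets of the fields on a boundary.
These brackets can have physical content. The best known case is the open string
in a constant $B$-field, whose endpoint coordinates do not commute
\cite{CH1,Sch,SW}. In a pp-wave the endpoint momenta do not commute either
\cite{CHpp}. Both results come from an explicit solution of the field equations,
which a general background does not allow.

One way around this difficulty is to treat the boundary conditions as Dirac
constraints \cite{CH2,AAS,SJS}, which leads to an infinite chain of constraints
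on the boundary. Romero and Vergara \cite{RV} proposed to impose the conditions
on the whole string, where the chain stops after two steps. They conjectured
that the limit of the resulting Dirac bracket from the interior is the true
bracket on the boundary. They checked this for free fields with a common mass,
and gave no general proof.

Linear theories with boundaries have since received a rigorous Hamiltonian
treatment \cite{BPV}, and the covariant phase space with boundaries \cite{HW}
has been applied to a constant $B$-field \cite{DDM}. For general backgrounds the
results we know are approximate, and they disagree. Ho and Yeh \cite{HY} kept
only the lowest modes of the string and found a bracket of coordinates that
depends on the momentum. Correlation functions at large level on group manifolds
\cite{ARS}, or to first order in the derivatives of the background
\cite{CS,HKK}, give a function of the position alone, which need not obey the
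Jacobi identity. Davidovi\'c and Sazdovi\'c \cite{DS} found the same dependence
by canonical methods, to first order in a weak $B$-field. Zhao and He \cite{ZH}
imposed the Jacobi identity in a general background, and the only solution they
found has commuting coordinates.

In this paper we solve the problem for every sigma model with metric and
$B$-field on an interval, with bulk and boundary potentials and a brane of any
dimension and shape. We make no expansion in the background. The main result is
the formula (\ref{main}) for the bracket of any two local functions on the
boundary, and it has three consequences. First, the flat-space expression for
the bracket of the coordinates, evaluated at the endpoint, is exact in every
background. Hence in general no Dirac bracket can reproduce it. Second, for a
space-filling brane the brackets that involve the momenta have the closed form
(\ref{xp})--(\ref{pp}). Third, the conjecture of \cite{RV} is false, but a
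corrected form of it holds up to the explicit term (\ref{Delta}).

The tools are known. We use the bracket of Peierls \cite{Pei}, the background
field expansion with torsion \cite{BCZ}, the Riccati recursion for the
Dirichlet-to-Neumann operator \cite{EM,LU}, and the residue of a formal
pseudodifferential operator \cite{Adl}. Related local expansions exist for heat
kernels with oblique boundary conditions \cite{MO} and for propagators with
Robin conditions \cite{Had}. To our knowledge the general formula, the brackets
of the momenta and the comparison with the Dirac bracket are new.

In section 2 we define the brackets, prove the formula and describe the Dirac
bracket of \cite{RV}. Section 3 treats a single scalar field, and section 4 the
string in an arbitrary background. Section 5 contains the counterexample. Two
computations are left to the appendix.

\section{Brackets on the boundary}

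\subsection{The action and its linearization}

Let $\phi(t,x)$, $0\le x\le\ell$, take values in a Riemannian manifold
$(\mathcal M,g)$, with action
\begin{equation}\label{action}
S=\int dt\int_0^\ell dx\Big[\tfrac12 g_{ij}(\dot\phi^i\dot\phi^j-\phi'^i\phi'^j)
+B_{ij}\dot\phi^i\phi'^j-V\Big]-\int dt\,U(\phi(t,0)).
\end{equation}
Here $g,B,V,U$ are arbitrary smooth fields on $\mathcal M$, and a gauge field on
the brane is absorbed in $B$. The end $x=0$ moves on a submanifold $\mathcal N$.
The end $x=\ell$ obeys a condition of the same kind, with its own brane and
potential. As in \cite{RV}, there are no gauge constraints.

We identify vectors and covectors by $g=\la\,,\ra$, and write
$\Alt X=\frac12(X-X^\top)$. We put $T=g^{-1}B$ and
\begin{equation}
N=(1-T)^{-1}=G+\theta,\qquad G=(1-T^2)^{-1},\qquad \theta=TG,
\end{equation}
so that $G$ is symmetric and $\theta$ antisymmetric. Let
\begin{equation}
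\Pi=\dot\phi+T\phi',\qquad Q=\phi'+T\dot\phi-\nabla U .
\end{equation}
Then $\Pi$ is the canonical momentum, and the boundary conditions at $x=0$ are
\begin{equation}\label{bc}
\phi\in\mathcal N,\qquad PQ=0,
\end{equation}
where $P$ is the orthogonal projector on the tangent space of $\mathcal N$. We
write $P^\perp=1-P$.

Let $H_{ijk}=\partial_iB_{jk}+\text{cyclic}$ and $H(a,b)^i=H^i{}_{jk}a^jb^k$.
We introduce the metric connections $\nabla^\pm_ab=\nabla_ab\pm\frac12H(a,b)$
and the derivatives $\partial_\pm=\partial_t\pm\partial_x$. Along the solution
we set $D_\pm=D_t\pm D_x=\nabla^\pm_{\partial_\pm\phi}$. The equation of motion
is
\begin{equation}\label{eom}
D_-\partial_+\phi+\nabla V=0 .
\end{equation}
Under a variation $\xi=\delta\phi$ we have
$\nabla^-_\xi\partial_+\phi=D_+\xi$. Applying $\nabla^-_\xi$ to (\ref{eom})
therefore gives
\begin{equation}\label{lin}
D_-D_+\xi+W\xi=0,\qquad
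W\xi={\rm Riem}^-(\xi,\partial_-\phi)\,\partial_+\phi+\nabla^-_\xi\nabla V,
\end{equation}
where ${\rm Riem}^-$ is the curvature of $\nabla^-$. With $F=[D_x,D_t]$ the
operator in (\ref{lin}) is $D_t^2-D_x^2+W-F$. It is the second variation of the
action, so $W_s=W-F$ is symmetric.

The Levi-Civita variations of $\Pi$ and $Q$ are
\begin{equation}\label{pq}
p=D_t\xi+TD_x\xi+C\xi,\qquad q=D_x\xi+TD_t\xi+R\xi,
\end{equation}
where $R_\pm=R\pm C$ are given by
\begin{equation}\label{Rpm}
R_\pm\xi=(\nabla_\xi T)\partial_\pm\phi-\tfrac12(1\pm T)H(\partial_\pm\phi,\xi)
-\nabla_\xi\nabla U .
\end{equation}
We denote the covariant derivatives of the matrix $T$ by $\dot T=[D_t,T]$ and
$T'=[D_x,T]$, and likewise for other matrices. From
$H_{ijk}=\nabla_iB_{jk}+\text{cyclic}$ it follows that
\begin{equation}\label{asym}
R-R^\top=\dot T,\qquad C-C^\top=T'.
\end{equation}

If the brane is curved, the variation of $PQ$ also contains its second
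fundamental form ${\rm II}$. We absorb this term by adding to $R$, at $x=0$,
the symmetric form $\la{\rm II}(P\,\cdot,P\,\cdot),Q\ra$, which does not affect
(\ref{asym}). We then split the boundary data into
\begin{equation}\label{Ju}
J=P^\perp\xi-Pq,\qquad u=P\xi+P^\perp q .
\end{equation}
The linearized boundary conditions are $J=0$, and $u$ is the part of the data
that they leave free.

The symplectic form is
\begin{equation}
\Omega(\xi,\eta)=\int_0^\ell dx\,\big(\la\xi,p_\eta\ra-\la\eta,p_\xi\ra\big).
\end{equation}
By (\ref{asym}) the integrand equals
$\la\xi,D_t\eta\ra-\la\eta,D_t\xi\ra+\partial_x\la\xi,T\eta\ra$. For two
solutions of (\ref{lin}) its time derivative is therefore
$\partial_x(\la\xi,q_\eta\ra-\la\eta,q_\xi\ra)$. If both satisfy the linearized
condition at $x=\ell$, we obtain
\begin{equation}\label{flux}
\frac{d}{dt}\Omega(\xi,\eta)=\la J_\eta,u_\xi\ra-\la J_\xi,u_\eta\ra .
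\end{equation}

\subsection{Definition of the bracket on the boundary}

We fix any smooth solution on a time interval $I$ shorter than $\ell$. A tangent
vector is a smooth solution of (\ref{lin}) that obeys the linearized conditions
at both ends. A functional $\mathcal O$ has Hamiltonian vector
$\xi_{\mathcal O}$ if
$\delta_\eta\mathcal O=\Omega(\xi_{\mathcal O},\eta)$ for every tangent vector
$\eta$. The Poisson bracket is
\begin{equation}
\{\mathcal O_1,\mathcal O_2\}=\Omega(\xi_{\mathcal O_1},\xi_{\mathcal O_2})
=\delta_{\xi_{\mathcal O_2}}\mathcal O_1 .
\end{equation}

By a boundary function $f$ we mean a smooth function of $\phi$ and finitely many
of its derivatives at $(t,0)$. We shall see that the time average
$f[\rho]=\int\rho f\,dt$ has a Hamiltonian vector. Take $\rho$ smooth, even and
of compact support, with $\int\rho=1$, and let
$\rho_\epsilon(t)=\epsilon^{-1}\rho((t-t_0)/\epsilon)$. We define the bracket at
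time $t_0$ by
\begin{equation}\label{def}
\{f,h\}_\partial=\text{the coefficient of $\epsilon^0$ in }
\{f[\rho_\epsilon],h[\rho_\epsilon]\}\text{ as }\epsilon\to0 .
\end{equation}
The poles in $\epsilon$ are the terms usually written as $\delta(0)$ and its
derivatives.

This definition extends the one by mode sums that is used as the test in
\cite{RV}. In a linear, time independent model with a complete set of modes, the
averaging multiplies the contribution of the frequency $\omega$ by
$\hat\rho(\epsilon\omega)^2$. If the equal-time sum converges when ordered by
$|\omega|$, summation by parts shows that its value is (\ref{def}).

\subsection{The method to compute the brackets}

We work with formal series $\sum_{n\le n_0}a_n(t)\partial_t^n$ with matrix
coefficients. They are multiplied by the Leibniz rule and by
$\partial_t^{-1}a=a\partial_t^{-1}-\dot a\partial_t^{-2}+\cdots$. The residue,
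$\res$, is the coefficient of $\partial_t^{-1}$. We use an orthonormal frame in
which $D_t=\partial_t$ on the boundary. The method has three steps.

First we find the series $\Gamma$ of order $-1$ that solves
\begin{equation}\label{ric}
2\Gamma D_t+[D_-,\Gamma]+\Gamma^2=W .
\end{equation}
The last two terms on the left have lower order than the first. So each
coefficient is determined by the previous ones and their derivatives:
\begin{equation}\label{Gam}
\Gamma=\tfrac12WD_t^{-1}-\tfrac14[D_-,W]D_t^{-2}+\cdots .
\end{equation}

Next we form, at $x=0$,
\begin{equation}\label{K}
Z=(1-T)D_t-R+\Gamma,\qquad K=(P-P^\perp Z)(P^\perp+PZ)^{-1}.
\end{equation}
The inverse exists. In a frame adapted to the brane, $P^\perp+PZ$ is block
triangular, with diagonal blocks $1$ and $PZP$. The leading coefficient
$P(1-T)P$ of the second block is invertible because $T$ is antisymmetric.

Finally we write the variation of each boundary function as $\delta f=L_fu$,
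where $L_f$ is a differential operator in $t$. This is always possible. Equation
(\ref{lin}) removes the second and higher $x$-derivatives, and on tangent
vectors $\xi=Pu$ and $D_x\xi=P^\perp u-(TD_t+R)Pu$. Let $L_f^*$ be the formal
adjoint. Our main result is the following.

\medskip\noindent
\emph{At every smooth solution and for all boundary functions $f$ and $h$, the
bracket (\ref{def}) exists, is independent of $\rho$, and equals}
\begin{equation}\label{main}
\{f,h\}_\partial=\tfrac12\res\big(L_hKL_f^*-L_fKL_h^*\big).
\end{equation}

\noindent
Only finitely many terms of $\Gamma$ enter each bracket. The result is thus
again a boundary function, and it depends neither on $\ell$ nor on the other
end. The conditions (\ref{bc}) and all their time derivatives have $L_f=0$, so
the whole chain of constraints of \cite{SJS} commutes with everything.

To prove (\ref{main}) we realize the series as operators. We call Volterra
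operator the sum of a differential operator and an integral operator
$\int_{-\infty}^tk(t,s)\,\cdot\,ds$ whose kernel is smooth for $t\ge s$. Taylor
expansion of $k$ on the diagonal turns a Volterra operator into a formal series.
This map respects products, and the residue is $k(t,t)$. In appendix A.1 we show
that every smooth $\psi(t)$ vanishing for $t<t_1$ is the boundary value of a
smooth solution of (\ref{lin}) vanishing for $t-x<t_1$. We also show that this
outgoing solution obeys
\begin{equation}\label{out}
D_+\xi=-\Gamma\xi,
\end{equation}
where $\Gamma$ is a purely integral Volterra operator that satisfies
(\ref{ric}), and that $K$ is a Volterra operator.

By (\ref{pq}) and (\ref{out}), the outgoing solution has $q=-Z\psi$. Hence
$J=(P^\perp+PZ)\psi$ and $u=(P-P^\perp Z)\psi$. For any smooth $J$ supported in
the interior of $I$ we thus have a retarded solution $\xi^{\rm ret}$, with
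$u=KJ$. Reversing the time gives an advanced solution $\xi^{\rm adv}$, with
$u=K^{\rm adv}J$. Both vanish near $x=\ell$ throughout $I$, because $I$ is
shorter than $\ell$.

The difference $\xi_J=\xi^{\rm adv}-\xi^{\rm ret}$ is a tangent vector, and at
late times it equals $-\xi^{\rm ret}$. We integrate (\ref{flux}) for
$\xi^{\rm ret}$ and a tangent vector $\eta$, and find
\begin{equation}
\Omega(\xi_J,\eta)=\int dt\,\la J,u_\eta\ra .
\end{equation}
So $\xi_J$, with $J=L_f^*\rho$, is the Hamiltonian vector of $f[\rho]$. Now we
integrate (\ref{flux}) for a retarded solution with source $J_1$ and an advanced
one with source $J_2$. Their symplectic product vanishes at early and at late
times, so $\int\la J_1,K^{\rm adv}J_2\ra=\int\la J_2,KJ_1\ra$. Therefore
\begin{equation}\label{smear}
\{f[\rho],h[\rho]\}=\int dt\,\rho\,\big(L_hKL_f^*-L_fKL_h^*\big)\rho .
\end{equation}

The operator in (\ref{smear}) is a Volterra operator. With $\rho_\epsilon$ in
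place of $\rho$, its integral part contributes
$\frac12k(t_0,t_0)+O(\epsilon)$, since the region $t>s$ carries half of the
weight $\rho_\epsilon(t)\rho_\epsilon(s)$. A differential term
$a(t)\partial_t^n$ contributes
\begin{equation}
\epsilon^{-n-1}\int dy\,a(t_0+\epsilon y)\rho(y)\rho^{(n)}(y).
\end{equation}
Its finite part is proportional to $\int y^{n+1}\rho\rho^{(n)}dy$, which vanishes
because the integrand is odd. This proves (\ref{main}). The support of $\xi_J$
also shows that functions at opposite ends commute.

\subsection{Boundary conditions as constraints in the bulk}

We now describe the bracket of \cite{RV} for a space-filling brane, $P=1$. The
condition $Q\approx0$ is imposed for all $x$, together with its time derivative
under the canonical Hamiltonian,
\begin{equation}\label{sec}
\nabla_x\Pi+T\big(H(\dot\phi,\phi')-\nabla V\big)+(\nabla_{\dot\phi}T)\dot\phi
-(\nabla_{\phi'}T)\phi'-\nabla_{\dot\phi}\nabla U\approx0,
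\end{equation}
where $\dot\phi$ stands for $\Pi-T\phi'$. When the primary constraints commute
among themselves, as in \cite{RV} and in section 5, these are the constraints
produced by Dirac's algorithm. In general we take this pair as the definition
of the method.

The first constraint gives $\phi'=G\nabla U-\theta\Pi$, and then (\ref{sec})
gives $\nabla_x\Pi$. Together they are an ordinary differential equation
\begin{equation}\label{Y}
z'=Y(z),\qquad z=(\phi,\Pi)\in T^*\mathcal M .
\end{equation}
For the pp-wave its solutions are the zero modes of \cite{CHpp,SBK}. The
constraint surface is finite dimensional and is parametrized by $z(0)$. Let
$\Phi_x$ be the flow of $Y$. Let $\omega=d\phi^i\wedge d\Pi_i$, and let
$\Lambda$ be the canonical Poisson tensor of $T^*\mathcal M$. The restriction of
$\Omega$ to the surface is
\begin{equation}\label{Oml}
\Omega_\ell=\int_0^\ell dx\,\Phi_x^*\omega .
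\end{equation}
Near any given point it is defined and nondegenerate for small $\ell$.

The matrix of the constraints is a differential operator. In \cite{RV} it is
inverted by a sine series, and accordingly we take the Green function that
vanishes at both ends. We claim that the resulting bracket at $x=0$ is the
Poisson tensor $\Lambda_\ell$ of $\Omega_\ell$, whenever $\Omega_\ell$ is
nondegenerate.

Indeed, in a symplectic frame the linearized constraints are
$\chi=\delta z'-A(x)\delta z$, up to an invertible algebraic recombination. If
they are smeared with a function $\nu$ that vanishes at both ends, they have the
Hamiltonian vector $X_\nu=-\Lambda(\nu'+A^\top\nu)$, with no boundary term. So
$X_\nu$ is $\Omega$-orthogonal to the surface. The matrix of the constraints is
the second order operator $\nu\mapsto\chi(X_\nu)$. If $\chi(X_\nu)=0$, then
$X_\nu$ is also tangent to the surface, so $X_\nu=0$ and hence $\nu=0$. The
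Green function therefore exists.

The Dirac vector of a functional $\mathcal O$ smeared in the interior is
$X_{\mathcal O}-X_\nu$, with $\nu$ chosen to make it tangent. By the
orthogonality, it is the Hamiltonian vector of $\mathcal O$ for $\Omega_\ell$.
The Dirac bracket is thus a smooth kernel in the interior, and its limit at
$x=0$ is $\Lambda_\ell$. This limit is the bracket conjectured in \cite{RV}.

Since $\Omega_\ell=\ell\,(\Phi_{\ell/2}^*\omega+O(\ell^2))$, we have
\begin{equation}\label{exp}
\Lambda_\ell=\frac{\Lambda}{\ell}+\frac12\mathcal L_Y\Lambda+O(\ell),\qquad
\frac12\mathcal L_Y\Lambda=-\frac12(A\Lambda+\Lambda A^\top)=-\Alt(A\Lambda),
\end{equation}
with $A$ evaluated at $x=0$. The exact bracket does not depend on $\ell$, so it
is natural to compare it with the finite part $\frac12\mathcal L_Y\Lambda$.

\section{The scalar field with Dirichlet and Robin conditions}

We begin with one field, $g=1$, and an arbitrary potential. Then
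$W=V''(\phi)$. For the Dirichlet condition $P=0$, $u=\delta\phi'$ and
$K=-\partial_t-\Gamma$. The operators $L_\phi$ and $L_\Pi$ vanish, so $\phi$ and
$\Pi$ commute with everything, as found in \cite{RV}. The normal derivative does
not. From (\ref{Gam}),
\begin{equation}
\{\phi',\dot\phi'\}_\partial=\tfrac12\res(\partial_tK+K\partial_t)
=-\tfrac14V'''(\phi)\,\phi' .
\end{equation}

For the Robin condition $\phi'=dU/d\phi$ we have $P=1$ and
$K=\partial_t^{-1}-U''\partial_t^{-2}+\cdots$, so that
\begin{equation}\label{robin}
\{\phi,\Pi\}_\partial=-U''(\phi).
\end{equation}
We can check this for $V=0$ and $U=\frac12a\phi^2$, $a>0$, on the half line. The
normalized modes are $\sqrt{2/\pi}\,(k\cos kx+a\sin kx)/\sqrt{k^2+a^2}$, and
they give
\begin{equation}
\{\phi[\rho_\epsilon],\Pi[\rho_\epsilon]\}
=\frac2\pi\int_0^\infty dk\,\frac{k^2\hat\rho(\epsilon k)^2}{k^2+a^2}
=\frac{\rm const}{\epsilon}-a+O(\epsilon).
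\end{equation}
In the same model the bulk constraints are $z'=az$, and (\ref{Oml}) gives
\begin{equation}
\{\phi,\Pi\}_\ell=\frac{2a}{e^{2a\ell}-1}=\frac1\ell-a+O(\ell).
\end{equation}
The pole in $\ell$ plays the role of $\delta(0)$, and the finite part agrees
with (\ref{robin}).

\section{Bosonic string in an arbitrary background}

\subsection{The coordinates}

Let $\phi^a$ be coordinates on the brane. Their variations involve only $Pu$,
and
\begin{equation}
PKP=(PZP)^{-1}=\big(P(1-T)P\big)^{-1}\partial_t^{-1}+\cdots,
\end{equation}
with the inverses taken on the tangent space of $\mathcal N$. Then (\ref{main})
gives
\begin{equation}\label{xx}
\{\phi^a,\phi^b\}_\partial=-\theta_{\mathcal N}^{ab}(\phi),\qquad
\theta_{\mathcal N}=\Alt\big[(g-B)|_{\mathcal N}\big]^{-1}.
\end{equation}
The sign is opposite at the other end. This is the expression known for constant
fields \cite{CH1,Sch,SW} and at first order \cite{HKK,DS}. We now see that it
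receives no correction from $H$, the curvature, the shape of the brane, the
potentials or the motion of the string. In particular, the dependence on the
momentum found in \cite{HY} is absent once all the modes are kept. Corrections
that depend on the mass were reported for a plane wave in \cite{HR}. The bracket
(\ref{def}) has none.

The bracket (\ref{xx}) need not satisfy the Jacobi identity, even if $H=0$. Take
$\mathcal M=\mathcal N=\mathbb R^3$ with the flat metric, $V=U=0$, and
\begin{equation}
B_{23}=\cos\phi^3,\qquad B_{31}=\sin\phi^3,\qquad B_{12}=0 .
\end{equation}
Then $dB=0$ and $\theta=B/2$, and we find
\begin{equation}
\{\phi^1,\{\phi^2,\phi^3\}_\partial\}_\partial+\text{cyclic}=\tfrac14 .
\end{equation}
That $\theta$ can fail to be a Poisson tensor is well known \cite{HY,CS,HKK}.
The new point is that (\ref{xx}) is exact, so no further term restores the
identity. There is no conflict with the Poisson bracket of the averaged fields,
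because (\ref{def}) takes a coincidence limit before the second bracket is
computed.

Every Dirac bracket obeys the Jacobi identity and the chain rule. Hence
\emph{in this background no Dirac bracket for which the endpoint coordinates are
phase space functions can give the exact result, whatever the constraints.} For
the same reason, the Jacobi identity imposed in \cite{ZH} is too strong a
requirement.

\subsection{The momenta}

From now on $P=1$, so that $u=\xi$ and $K=Z^{-1}=N\partial_t^{-1}+\cdots$. We
give the brackets in covariant components, that is, as a bivector in the
variations $\xi$ and $p$. Setting $q=0$ in (\ref{pq}) we get
$L_\Pi=(1-T^2)D_t+C-TR$. With (\ref{asym}), this operator and its adjoint can be
written as
\begin{equation}
L_\Pi=(1+T)(Z-\Gamma)+R_+,\qquad L_\Pi^*=-(Z-\Gamma)(1+T)-R_-^\top .
\end{equation}
Therefore
\begin{equation}
\begin{split}
L_\Pi K&=1+T+\big(R_+-(1+T)\Gamma\big)K,\\
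KL_\Pi^*&=-(1+T)+K\big(\Gamma(1+T)-R_-^\top\big).
\end{split}
\end{equation}
Both $K$ and $\Gamma$ have order $-1$, and $\res\Gamma=W/2$. So
\begin{equation}
\begin{gathered}
\res(L_\Pi K)=R_+N,\qquad \res(KL_\Pi^*)=-NR_-^\top,\\
\res(L_\Pi KL_\Pi^*)=\tfrac12(1+T)W(1+T)-R_+NR_-^\top .
\end{gathered}
\end{equation}
Substituting in (\ref{main}) we obtain $\{\phi,\phi\}_\partial=-\theta$ and
\begin{align}
\{\phi,\Pi\}_\partial&=GR^\top-\theta C^\top,\label{xp}\\
\{\Pi,\Pi\}_\partial&=\Alt\Big[R_+NR_-^\top-\tfrac12(1+T)W(1+T)\Big].\label{pp}
\end{align}
The matrices $W$ and $R_\pm$ are given in (\ref{lin}) and (\ref{Rpm}). On the
boundary $\dot\phi=G\Pi-\theta\nabla U$ and $\phi'=G\nabla U-\theta\Pi$. The
right-hand sides are therefore functions of $\phi$ and $\Pi$ alone.

\subsection{Comparison with the Dirac bracket}

In appendix A.2 we compute the matrix $A$ of (\ref{exp}) and compare the two
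brackets. The result is the corrected form of the conjecture.

\medskip\noindent
\emph{For a space-filling brane in any background, the finite part
$\frac12\mathcal L_Y\Lambda$ of the Dirac bracket has the exact $\phi\phi$ and
$\phi\Pi$ components. The remaining component is
$\{\Pi,\Pi\}_\partial=\frac12(\mathcal L_Y\Lambda)_{\Pi\Pi}+\Delta$, where}
\begin{equation}\label{Delta}
\Delta=\tfrac12\big(F-TFT+T''-\ddot T\big)+T'\theta T'-\dot T\theta\dot T
+2\Alt(\dot TGT').
\end{equation}

\noindent
If $g$ and $B$ are constant, then $\Delta=0$ for arbitrary $V$ and $U$. In these
interacting theories the finite part gives all three brackets exactly:
\begin{equation}\label{flat}
\begin{gathered}
\{\phi,\phi\}_\partial=-\theta,\qquad \{\phi,\Pi\}_\partial=-GU'',\\
\{\Pi,\Pi\}_\partial=U''\theta U''-\tfrac12(TV''+V''T),
\end{gathered}
\end{equation}
where $U''$ and $V''$ are the Hessian matrices.

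In a curved background $\Delta$ cannot be omitted. Take the unit sphere, with
$B$ equal to $b$ times the area form and $V=U=0$. Then $T$ is parallel and
$F={\rm Riem}(\phi',\dot\phi)=-|\dot\phi|^2T$ on the boundary. This gives
$\Delta=-\frac12(1+b^2)|\dot\phi|^2T$.

\section{Klein--Gordon fields with different masses}

We return to the class of models treated in \cite{RV}, with $g=1$, constant $T$
and $U=0$. We now allow a general mass matrix,
$V=\frac12\phi^\top W\phi$. By (\ref{flat}),
\begin{equation}\label{KG}
\{\phi,\phi\}_\partial=-\theta,\qquad
\{\Pi,\Pi\}_\partial=-\tfrac12(TW+WT).
\end{equation}
For $W=m^2$ this is the result of Chu and Ho \cite{CHpp}. Since
$\phi'=-\theta\Pi$, we also get $\{\phi',\Pi\}_\partial=m^2T^2G$. This confirms
the observation in \cite{RV} that this bracket cannot vanish.

The bulk constraints are $z'=Az$, with
\begin{equation}
A=\begin{pmatrix}0&-\theta\\TW&0\end{pmatrix},\qquad
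\Lambda=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Suppose first that $T$ and $W$ commute. Then $A\Lambda=\Lambda A^\top$, and
(\ref{Oml}) gives
\begin{equation}
\Lambda_\ell=\frac{2A}{e^{2\ell A}-1}\,\Lambda=(A\coth\ell A-A)\Lambda .
\end{equation}
The first term is even in $A$, so it contributes only to the $\phi\Pi$
component. The second term is (\ref{KG}). This is why the examples with mixed
conditions in \cite{RV} came out right at finite length.

Now take two fields, with $T_{12}=b\ne0$ and $W={\rm diag}(m_1^2,m_2^2)$, where
$m_1,m_2>0$. This describes a string in an anisotropic plane wave. With
$\vartheta=b/(1+b^2)$ and $\kappa_a=\sqrt{b\vartheta}\,m_a$, the constraints
become
\begin{equation}
\Pi_1=\phi_2'/\vartheta,\qquad \Pi_2=-\phi_1'/\vartheta,\qquad
\phi_a''=\kappa_a^2\phi_a .
\end{equation}
As in \cite{HY}, the restricted symplectic form is a boundary term,
\begin{equation}
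\Omega_\ell=\vartheta^{-1}\big[d\phi_1\wedge d\phi_2\big]_0^\ell .
\end{equation}
The four end values are coordinates on the constraint surface. Their only
nonzero brackets are $\{\phi_1,\phi_2\}_\ell=-\vartheta$ at $x=0$ and
$+\vartheta$ at $x=\ell$. Using
\begin{equation}
\phi_a'(0)=\kappa_a\,\frac{\phi_a(\ell)-\phi_a(0)\cosh\kappa_a\ell}
{\sinh\kappa_a\ell},
\end{equation}
we find at $x=0$
\begin{equation}\label{RVpp}
\{\Pi_1,\Pi_2\}_\ell=-b\,m_1m_2\,
\frac{\cosh\kappa_1\ell\,\cosh\kappa_2\ell-1}
{\sinh\kappa_1\ell\,\sinh\kappa_2\ell}.
\end{equation}
The exact value, from (\ref{KG}), is
\begin{equation}\label{expp}
\{\Pi_1,\Pi_2\}_\partial=-\tfrac12b\,(m_1^2+m_2^2).
\end{equation}

To compare them, let $y_\pm=\frac12(\kappa_1\pm\kappa_2)\ell$. Both expressions
have the form $-bm_1m_2(1+r^2)/(1-r^2)$. In (\ref{RVpp}) we have
$r=\sinh y_-/\sinh y_+$, and in (\ref{expp}) we have $r=y_-/y_+$. The function
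$\sinh y/y$ increases strictly with $|y|$, and $|y_-|<y_+$. So the two values
agree only if $y_-=0$. \emph{For $m_1\ne m_2$ the bracket conjectured in
\cite{RV} is wrong at every length $\ell>0$.} It tends to the exact value as
$\ell\to0$, in agreement with section 4.3, and to $-bm_1m_2$ as
$\ell\to\infty$.

\section{Conclusions}

We have obtained the equal-time brackets of all local functions on the boundary
of a two-dimensional sigma model, at any smooth solution and in any background.
They are local, and each one follows from finitely many steps of the recursion
(\ref{ric}). Imposing the boundary conditions in the bulk gives instead the
Poisson structure of a finite dimensional system, which in general depends on
the length of the string. Its finite part at zero length is exact, apart from
the term (\ref{Delta}) in the bracket of two momenta.

Our results are classical. They carry over to commutators when the action is
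quadratic, but we have not studied loop corrections. The proof uses one space
dimension through the construction of appendix A.1. The extension to higher
dimensions, and to theories with gauge constraints such as gravity, remains
open.

\appendix
\section{Appendix}

\subsection{Outgoing solutions}

We first record the properties of Volterra operators, acting on smooth functions
that vanish at early times. They are closed under composition, as one sees by
differentiating under the integral and integrating by parts. The operator
$\partial_t^{-n-1}$ has kernel $(t-s)^n/n!$, so the series associated with a
kernel $k$ is
\begin{equation}
\sum_{n\ge0}\big[(-\partial_s)^nk(t,s)\big]_{s=t}\,\partial_t^{-n-1}.
\end{equation}
The rule for $\partial_t^{-1}a$ is Taylor's formula for $a(s)$. Composition with
a fixed operator lowers the order of vanishing of a kernel on the diagonal by at
most a fixed amount. It follows that products of operators correspond to
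products of series.

If $X$ is purely integral, then $1+X$ has a Volterra inverse, given by the
convergent Neumann series. Hence $a+X$ and $a\partial_t+c+X$ have Volterra
inverses whenever the matrix $a$ is invertible. Given the properties of $\Gamma$
proved below, this applies to $PZP$, and so $K$ is a Volterra operator.

For convenience we extend the coefficients of (\ref{lin}) smoothly to the half
plane $x\ge0$. We choose a frame with $D_x=\partial_x$ and
$D_t=\partial_t+\alpha$. In the wedge $0\le x\le t-s$ we look for matrices
$e(t,x;s)$ and $v(t,x;s)$ with
\begin{equation}
D_+e=v,\qquad D_-v=-We,\qquad e|_{x=0}=1,\qquad v|_{x=t-s}=0 .
\end{equation}
Integration along the characteristics gives the equivalent system
\begin{equation}
\begin{split}
e(t,x;s)&=1+\int_0^xdy\,(v-\alpha e)(t-x+y,y;s),\\
v(t,x;s)&=-\int_0^{(t-x-s)/2}dy\,(We+\alpha v)(t-y,x+y;s).
\end{split}
\end{equation}
Both integrals run inside the wedge, over times between $s$ and $t$. On a
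compact set the $n$-th term of the Picard series is therefore bounded by
$c^n(t-s)^n/n!$. The limits of integration are affine in $(t,x,s)$, so a
derivative of order $j$ removes at most $j$ integrations and costs a factor
polynomial in $n$. The series thus converges with all its derivatives, and $e$
and $v$ are smooth in the closed wedge.

Now set
\begin{equation}
\xi(t,x)=\int_{-\infty}^{t-x}ds\,e(t,x;s)\dot\psi(s),\qquad\text{so that}\qquad
D_+\xi=\int_{-\infty}^{t-x}ds\,v(t,x;s)\dot\psi(s).
\end{equation}
Since $v$ vanishes at $s=t-x$, we have $D_-D_+\xi=-W\xi$. Also
$\xi(t,0)=\psi(t)$, and $\xi$ has the support stated in section 2.3.

We integrate both expressions by parts at fixed $x$. Apart from the shift
$t\to t-x$, the map $\psi\mapsto\xi$ is multiplication by $e(t,x;t-x)$ plus an
integral operator. This matrix is a parallel transport along the front, so the
map is invertible. Apart from the same shift, the map $\psi\mapsto D_+\xi$ is
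purely integral. Eliminating $\psi$ we obtain $D_+\xi=-\Gamma\xi$, where
$\Gamma$ is a purely integral Volterra operator that depends smoothly on $x$.

Then $D_-\xi=(2D_t+\Gamma)\xi$, and
\begin{equation}
W\xi=D_-\Gamma\xi=[D_-,\Gamma]\xi+\Gamma(2D_t+\Gamma)\xi .
\end{equation}
At each $x$ the function $\xi(\cdot,x)$ is arbitrary, so (\ref{ric}) holds as an
identity of operators. Its formal solution is unique, and hence the series of
$\Gamma$ is (\ref{Gam}).

\subsection{The finite part of the Dirac bracket}

We use the components of $(\xi,p)$ in an orthonormal frame that is parallel for
$D_x$. This is a symplectic frame. It remains symplectic if we subtract from $p$
the symmetric part of $C$ applied to $\xi$. Both brackets are tensors, so by
(\ref{asym}) we may assume $C=\frac12T'$. Once the $\phi\phi$ and $\phi\Pi$
components are shown to agree, the difference of the $\Pi\Pi$ components is
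unaffected by this change.

The matrix $A$ follows from the linearized constraints $q=0$ and $D_tq=0$. From
(\ref{pq}) with $q=0$,
\begin{equation}\label{A1}
D_t\xi=Gp+(\theta R-GC)\xi,\qquad D_x\xi=-\theta p+(\theta C-GR)\xi .
\end{equation}
We compute $D_xp-D_tq$ using $(D_x^2-D_t^2)\xi=W_s\xi$, $T'=2C$ and
$\dot T=R-R^\top$. With $D_tq=0$ the result is
\begin{equation}\label{A2}
D_xp=(F+TW_s+C'-\dot R)\xi+3C\,D_x\xi-(2R-R^\top)D_t\xi .
\end{equation}
Substituting (\ref{A1}) in (\ref{A2}), we read off
\begin{equation}
\begin{gathered}
A_{\xi\xi}=\theta C-GR,\qquad A_{\xi p}=-\theta,\qquad
A_{pp}=-3C\theta-(2R-R^\top)G,\\
A_{p\xi}=F+TW_s+C'-\dot R+3C(\theta C-GR)-(2R-R^\top)(\theta R-GC).
\end{gathered}
\end{equation}

The $\phi\phi$ component of $-\Alt(A\Lambda)$ is $\Alt A_{\xi p}=-\theta$. The
$\phi\Pi$ component is
\begin{equation}
-\tfrac12(A_{\xi\xi}+A_{pp}^\top)=GR^\top+\theta C,
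\end{equation}
which is (\ref{xp}) because $C^\top=-C$. The $\Pi\Pi$ component is
$-\Alt A_{p\xi}$. Since $\Alt(CGR)=\Alt(R^\top GC)$, we have
\begin{equation}\label{A3}
\begin{split}
\Alt A_{p\xi}={}&F+\Alt(TW_s)+\tfrac12(T''-\ddot T)+3C\theta C\\
&+\Alt\big[(2R-4R^\top)GC\big]-R\theta R-R^\top\theta R^\top+R^\top\theta R .
\end{split}
\end{equation}
On the other hand, (\ref{pp}) with $W=W_s+F$ and $R_-^\top=R^\top+C$ reads
\begin{equation}\label{A4}
\{\Pi,\Pi\}_\partial=R\theta R^\top+C\theta C+2\Alt(RGC)-\Alt(TW_s)
-\tfrac12(F+TFT).
\end{equation}
The sum of (\ref{A3}) and (\ref{A4}) is
\begin{equation}
\begin{split}
\Delta={}&\tfrac12(F-TFT+T''-\ddot T)+4C\theta C\\
&-(R-R^\top)\theta(R-R^\top)+4\Alt\big[(R-R^\top)GC\big].
\end{split}
\end{equation}
With $C=\frac12T'$ and $R-R^\top=\dot T$ this is (\ref{Delta}).

\begin{thebibliography}{99}

\bibitem{CH1} C.-S. Chu and P.-M. Ho, \emph{Noncommutative open string and
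D-brane}, Nucl. Phys. B550 (1999) 151, hep-th/9812219.

\bibitem{Sch} V. Schomerus, \emph{D-branes and deformation quantization}, JHEP
06 (1999) 030, hep-th/9903205.

\bibitem{SW} N. Seiberg and E. Witten, \emph{String theory and noncommutative
geometry}, JHEP 09 (1999) 032, hep-th/9908142.

\bibitem{CHpp} C.-S. Chu and P.-M. Ho, \emph{Noncommutative D-brane and open
string in pp-wave background with B-field}, hep-th/0203186.

\bibitem{CH2} C.-S. Chu and P.-M. Ho, \emph{Constrained quantization of open
string in background B field and noncommutative D-brane}, Nucl. Phys. B568
(2000) 447, hep-th/9906192.

\bibitem{AAS} F. Ardalan, H. Arfaei and M. M. Sheikh-Jabbari, \emph{Dirac
quantization of open strings and noncommutativity in branes}, hep-th/9906161.

\bibitem{SJS} M. M. Sheikh-Jabbari and A. Shirzad, \emph{Boundary conditions as
Dirac constraints}, Eur. Phys. J. C19 (2001) 383, hep-th/9907055.

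\bibitem{RV} J. M. Romero and J. D. Vergara, \emph{Boundary conditions as
constraints}, hep-th/0212035.

\bibitem{BPV} J. F. Barbero G., J. Prieto and E. J. S. Villase\~nor,
\emph{Hamiltonian treatment of linear field theories in the presence of
boundaries: a geometric approach}, arXiv:1306.5854.

\bibitem{HW} D. Harlow and J.-q. Wu, \emph{Covariant phase space with
boundaries}, arXiv:1906.08616.

\bibitem{DDM} P. K. Das, S. Duary and S. Maji, \emph{Covariant phase space
approach to noncommutativity in tensile and tensionless open strings},
arXiv:2604.13163.

\bibitem{HY} P.-M. Ho and Y.-T. Yeh, \emph{Noncommutative D-brane in
non-constant NS-NS B field background}, Phys. Rev. Lett. 85 (2000) 5523,
hep-th/0005159.

\bibitem{ARS} A. Yu. Alekseev, A. Recknagel and V. Schomerus,
\emph{Non-commutative world-volume geometries: branes on SU(2) and fuzzy
spheres}, hep-th/9908040.

\bibitem{CS} L. Cornalba and R. Schiappa, \emph{Nonassociative star product
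deformations for D-brane worldvolumes in curved backgrounds}, Commun. Math.
Phys. 225 (2002) 33, hep-th/0101219.

\bibitem{HKK} M. Herbst, A. Kling and M. Kreuzer, \emph{Star products from open
strings in curved backgrounds}, hep-th/0106159.

\bibitem{DS} Lj. Davidovi\'c and B. Sazdovi\'c, \emph{Noncommutativity in weakly
curved background by canonical methods}, arXiv:1004.4483.

\bibitem{ZH} L. Zhao and W. He, \emph{On open string in generic background},
hep-th/0306203.

\bibitem{Pei} R. E. Peierls, \emph{The commutation laws of relativistic field
theory}, Proc. Roy. Soc. A214 (1952) 143.

\bibitem{BCZ} E. Braaten, T. L. Curtright and C. K. Zachos, \emph{Torsion and
geometrostasis in nonlinear sigma models}, Nucl. Phys. B260 (1985) 630.

\bibitem{EM} B. Engquist and A. Majda, \emph{Absorbing boundary conditions for
the numerical simulation of waves}, Math. Comp. 31 (1977) 629.

\bibitem{LU} J. M. Lee and G. Uhlmann, \emph{Determining anisotropic
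real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math.
42 (1989) 1097.

\bibitem{Adl} M. Adler, \emph{On a trace functional for formal
pseudo-differential operators and the symplectic structure of the
Korteweg--de Vries type equations}, Invent. Math. 50 (1979) 219.

\bibitem{MO} D. M. McAvity and H. Osborn, \emph{Asymptotic expansion of the heat
kernel for generalized boundary conditions}, Class. Quantum Grav. 8 (1991) 1445.

\bibitem{Had} \emph{Perturbatively interacting algebraic quantum field theory on
globally hyperbolic spacetimes and its interplay with timelike boundaries},
arXiv:2612.38554.

\bibitem{SBK} A. Shirzad, A. Bakhshi and Y. Koohsarian, \emph{Symplectic
quantization of massive bosonic string in background B-field}, arXiv:1112.5781.

\bibitem{HR} G. Horcajada and F. Ruiz Ruiz, \emph{Quantization of the open
string on plane-wave limits of $dS_n\times S^n$ and non-commutativity outside
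branes}, arXiv:0711.2991.

\end{thebibliography}

\end{document}
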